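\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}

\begin{document}

\title[On ring solutions to the non-isentropic rotating star equation]{On Ring Solutions to the Density Equation for Non-isentropic Rotating Stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of Y. Wu's existence theorem for the density equation of a rotating star with prescribed entropy and angular velocity, both in a ball and in the whole space. Thin rings are obtained from the planar Lane-Emden function by the implicit function theorem, and the integral constraint is met by sliding an array of such rings away from the axis. The argument covers every adiabatic index $1<\gamma<2$ and needs no rescaling of the angular velocity. The case $\gamma>2$ is also treated, by elementary barriers.
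\end{abstract}

\maketitle

\section{Introduction}

In cylindrical coordinates $(r,\theta,z)$, a self-gravitating gas in steady rotation with angular velocity $\Omega(r,z)$ obeys the Euler-Poisson equations
\begin{equation}\label{EP}
\frac{\nabla p}{\rho}=-\nabla\phi+r\Omega^2\mathbf{e}_r,\qquad \Delta\phi=4\pi\rho,\qquad p=e^s\rho^\gamma .
\end{equation}
The functions $\rho$, $p$, $s$ and $\phi$ are the density, pressure, entropy and gravitational potential, and the first equation is imposed where $\rho>0$. Put
\[
w=\frac{\gamma}{\gamma-1}e^{\frac{\gamma-1}{\gamma}s}\rho^{\gamma-1},\qquad
q=\frac1{\gamma-1},\qquad \alpha=\frac1\gamma,\qquad K=4\pi\Big(\frac{\gamma-1}{\gamma}\Big)^q,
\]
and $f=\nabla\cdot(r\Omega^2\mathbf{e}_r)$. For the angular velocity $\sqrt\lambda\,\Omega$, the divergence of the first equation in \eqref{EP} reads
\begin{equation}\label{main}
\nabla\cdot(e^{\alpha s}\nabla w)+Ke^{-\alpha s}w^q-\lambda f=0\qquad\text{on }\{w>0\}.
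\end{equation}

Luo and Smoller \cite{LS} studied this scalar equation in bounded domains with $s$ and $f$ given. Wu \cite{Wu} allowed a general axisymmetric entropy. The main result of \cite{Wu} is that for $1<q<3$ and every large $P$, equation \eqref{main} has, for some $\lambda>0$, a non-negative solution with $\int fw\,d\mathbf{x}=P$. Later work addressed different problems. Yuan \cite{Yuan} considered a variational problem with prescribed total mass, and Jang, Strauss and Wu \cite{JSW} solved the full system \eqref{EP} for slow rotation and small entropy variation. As is stressed in \cite{JSW}, \eqref{main} alone does not imply \eqref{EP}. Only \eqref{main} is considered here.

The argument in \cite{Wu}, which is the only one we know for that result, minimizes an energy under the constraint. It uses interpolation and scaling inequalities, concentration compactness, a variational inequality, and the potential theory of the obstacle problem. It also has a gap when $q\geq\frac53$, because the energy is then unbounded below (see Section \ref{sec: comparison}).

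Our proof uses none of these tools. It rests on the observation that solutions of \eqref{main} with disjoint positive sets can be added. It is therefore enough to solve the equation in one thin torus, where the coefficients are almost constant, and to place many such tori side by side. Their thickness fixes the order of magnitude of $\int fw\,d\mathbf{x}$, and their distance from the axis adjusts its exact value.

The ingredients for a single ring are familiar. Formal expansions of thin polytropic rings about a cylinder go back to Ostriker \cite{Os}; see also \cite{PH}. Perturbing a Lane-Emden function and taking the positive part is the device used for nearly spherical stars in \cite{JM,JSW}. The nondegeneracy of the Lane-Emden function in a disc is well known \cite{Lin,Ko,DGP}, and we include the classical Wronskian proof. What is added here is the superposition and sliding argument, which turns these ingredients into a proof of Wu's theorem.

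\section{Statement of Results}

Let $S_R=\{\mathbf{x}\in\mathbb{R}^3 : |\mathbf{x}|<R\}$. Throughout, $K$ and $\alpha$ are positive constants. The main result is the following.

\begin{theorem}\label{thm: low}
Let $q>1$ $(1<\gamma<2)$, $R>0$ and $\lambda>0$. Let $f$ and $s$ be smooth and axisymmetric on $S_R$, with $f(\mathbf{0})>0$. Then for every sufficiently large $P$ there is a function $w$ such that
\begin{enumerate}
\item[(i)] $w\in H^1(\mathbb{R}^3)$ is continuous, non-negative, axisymmetric, and compactly supported in $S_R$;
\item[(ii)] $w$ is smooth on the open set $\{w>0\}$ and satisfies \eqref{main} there;
\item[(iii)] $\int fw\,d\mathbf{x}=P$.
\end{enumerate}
\end{theorem}

This contains both forms of Wu's theorem, namely Theorem 2.2 of \cite{Wu}, where $w\in H^1_0(S_R)$, and Theorem 2.3, where $w\in H^1(\mathbb{R}^3)$. (All references to \cite{Wu} are to the arXiv version.) Those statements assume in addition that $q<3$, that $f\geq c>0$ and that $s$ is bounded, and they provide only some $\lambda>0$ depending on $P$. Here $\lambda$ is prescribed, so one may take $\lambda=1$ and keep the given angular velocity. The entire proof is in Sections \ref{sec: ring} and \ref{sec: low}.

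The remaining existence theorem for \eqref{main} in \cite{Wu}, Theorem 2.1 there, is independent of the above. It too has a short proof, which we give in Section \ref{sec: high}.

\begin{theorem}\label{thm: high}
Let $0<q<1$ $(\gamma>2)$ and $\lambda=1$. Let $f$ and $s$ be smooth and axisymmetric on $\mathbb{R}^3$, with $\mathbf{x}\cdot\nabla s\leq0$ and $e^{-\alpha s}f$ bounded above. Then for every large $R$, \eqref{main} has an axisymmetric solution which is positive and smooth in $S_R$ and vanishes on $\partial S_R$.
\end{theorem}

The upper bound on $e^{-\alpha s}f$ is not listed in the statement in \cite{Wu}, but it is used in the first line of the proof of Lemma 1 there. Remark \ref{rem: bound} shows that it cannot simply be dropped.

\section{Construction of a Thin Ring}\label{sec: ring}

In this section and the next we assume the hypotheses of Theorem \ref{thm: low}. Let $D$ be the open unit disc in $\mathbb{R}^2$, write $u_+=\max(u,0)$, and set
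\[
\beta=\frac{2}{q-1},\qquad X=H^2(D)\cap H^1_0(D)\subset C(\overline D).
\]
We begin with the cross section of an infinitely thin ring.

\begin{lemma}\label{lem: model}
There is a radial function $U\in C^2(\overline D)$, positive in $D$ and zero on $\partial D$, such that $\Delta U+U^q=0$ and
\[
L=\Delta+qU^{q-1}:X\to L^2(D)
\]
is an isomorphism.
\end{lemma}

\begin{proof}
Solve
\[
tv'(t)=-\int_0^t\tau\, v_+(\tau)^q\,d\tau,\qquad v(0)=1,
\]
by Picard iteration. The solution exists for all $t\geq 0$, since $0\leq v_+\leq1$. For $t>0$ the function $tv'$ is negative and non-increasing. Hence $v(t)\leq v(1)+v'(1)\log t$ for $t\geq1$, and $v$ has a zero $T$. Take $U(t)=T^\beta v(Tt)$, where $t$ is the radial variable in $D$. Then $\Delta U+U^q=0$, $U(1)=0$, and $U'<0$ on $(0,1]$.

The operator $L$ is a compact perturbation of the isomorphism $\Delta:X\to L^2(D)$, so it suffices to show that it is injective. Suppose $L\varphi=0$ and $\varphi\neq0$. By Schauder theory $\varphi\in C^2(\overline D)$. Some angular Fourier coefficient $\psi(t)$ of $\varphi$, belonging to a sine or cosine of order $k\geq0$, is not identically zero. It satisfies $\psi(1)=0$ and
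\begin{equation}\label{mode}
(t\psi')'+\Big(qtU^{q-1}-\frac{k^2}{t}\Big)\psi=0 .
\end{equation}
By uniqueness for this equation $\psi'(1)\neq0$, and we may assume $\psi'(1)<0$. Differentiating the equation for $U$ with respect to dilations and translations shows that $Z=\beta U+tU'$ solves \eqref{mode} with $k=0$, and that $Y=-U'$ solves it with $k=1$.

If $k=0$, the Wronskian $t(\psi'Z-\psi Z')$ is constant. It vanishes at $t=0$ and equals $\psi'(1)U'(1)\neq0$ at $t=1$, which is impossible.

If $k\geq1$, then $\psi(0)=0$. Let $t_0$ be the last zero of $\psi$ in $[0,1)$, so that $\psi>0$ on $(t_0,1)$. On this interval $W=t(\psi'Y-\psi Y')$ satisfies
\[
W'=\frac{k^2-1}{t}\,\psi Y\geq0 .
\]
But $W(t_0)=t_0\psi'(t_0)Y(t_0)\geq0$ and $W(1)=\psi'(1)Y(1)<0$, which is again impossible.
\end{proof}

We identify axisymmetric functions on $S_R$ with functions of $\xi=(r,z)$ in the half disc $\Sigma=\{r>0,\ r^2+z^2<R^2\}$. After division by $e^{\alpha s}$, \eqref{main} becomes the planar equation
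\begin{equation}\label{planar}
w_{rr}+w_{zz}+\mathbf{b}\cdot\nabla w+gw^q-h=0,
\end{equation}
whose coefficients
\[
\mathbf{b}=\nabla(\log r+\alpha s),\qquad g=Ke^{-2\alpha s},\qquad h=\lambda e^{-\alpha s}f
\]
are smooth on $\Sigma$. Define
\begin{equation}\label{M}
A=g^{-\frac1{q-1}},\qquad M(\xi)=2\pi r f(\xi)A(\xi)\int_DU\,dy .
\end{equation}

\begin{lemma}\label{lem: ring}
Each $\xi_0\in\Sigma$ has a compact neighbourhood $N$ and an $\epsilon_0>0$ with the following property. For $\xi\in N$ and $0<\epsilon\leq\epsilon_0$ there is a function $w_{\xi,\epsilon}$ which satisfies \textup{(i)} and \textup{(ii)}, vanishes outside the open torus with cross section $\xi+\epsilon D$, and has
\begin{equation}\label{mass}
\int fw_{\xi,\epsilon}\,d\mathbf{x}=\epsilon^{2-\beta}m(\xi,\epsilon).
\end{equation}
Here $m$ is continuous on $N\times[0,\epsilon_0]$, and $m(\xi,0)=M(\xi)$.
\end{lemma}

\begin{proof}
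Substitute $w(\xi+\epsilon y)=\epsilon^{-\beta}A(\xi)u(y)$ for $y\in D$. Since $\beta q=\beta+2$, equation \eqref{planar} is equivalent, where $u>0$, to the vanishing of
\[
F(u,\xi,\epsilon)=\Delta u+\epsilon\,\mathbf{b}(\xi+\epsilon y)\cdot\nabla u+\frac{g(\xi+\epsilon y)}{g(\xi)}\,u_+^q-|\epsilon|^{\beta+2}\,\frac{h(\xi+\epsilon y)}{A(\xi)} .
\]
This formula defines an element of $L^2(D)$ for all $u\in X$ and all $(\xi,\epsilon)$ near $(\xi_0,0)$. Both $F$ and its derivative $F_u$ are continuous, because $X\subset C(\overline D)$ and $t\mapsto t_+^q$ is $C^1$. Moreover
\[
F(U,\xi,0)=0\quad\text{for all }\xi,\qquad F_u(U,\xi_0,0)=L.
\]
By Lemma \ref{lem: model} and the implicit function theorem \cite[Theorem 15.1]{De}, for $(\xi,\epsilon)$ near $(\xi_0,0)$ the map $F(\cdot,\xi,\epsilon)$ has a unique zero $u_{\xi,\epsilon}$ near $U$, and this zero depends continuously on $(\xi,\epsilon)$. Uniqueness gives $u_{\xi,0}=U$.

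Set
\[
w_{\xi,\epsilon}(\xi+\epsilon y)=\epsilon^{-\beta}A(\xi)\,(u_{\xi,\epsilon})_+(y)\quad\text{for }y\in D,
\]
and $w_{\xi,\epsilon}=0$ elsewhere. Property (i) holds because $(u_{\xi,\epsilon})_+\in H^1_0(D)\cap C(\overline D)$ and $\xi+\epsilon\overline D$ is a compact subset of $\Sigma$. On its positive set, $w_{\xi,\epsilon}$ is an $H^2$ solution of \eqref{planar}. As $t^q$ is smooth for $t>0$, interior elliptic regularity gives (ii). Finally, integration in cylindrical coordinates gives \eqref{mass} with
\[
m(\xi,\epsilon)=2\pi A(\xi)\int_D(rf)(\xi+\epsilon y)\,(u_{\xi,\epsilon})_+(y)\,dy,
\]
which is continuous and reduces to $M(\xi)$ at $\epsilon=0$.
\end{proof}

\section{Existence for Low Adiabatic Index}\label{sec: low}

We now fill a small square in $\Sigma$ with rings, and slide it in the $r$ direction.

\begin{proof}[Proof of Theorem \ref{thm: low}]
By \eqref{M}, $M$ is $r$ times a smooth function which is positive at the origin. Hence $M>0$ and $M_r>0$ at $\xi_0=(r_0,0)$ for some small $r_0>0$. Apply Lemma \ref{lem: ring} at this point. Choose $\delta>0$ so small that the squares
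\[
Q_t=[r_0+t,\,r_0+t+\delta]\times[0,\delta],\qquad 0\leq t\leq\delta,
\]
lie in $N$, and that $M>0$ and $M_r>0$ on them. Let $J(t)=\frac14\int_{Q_t}M\,dr\,dz$. Then $0<J(0)<J(\delta)$, and we fix a number $\kappa$ with $J(0)<\kappa<J(\delta)$.

For small $\epsilon>0$, the open discs of radius $\epsilon$ with centers
\[
\xi_{ij}(t)=\big(r_0+t+(2i-1)\epsilon,\ (2j-1)\epsilon\big),\qquad 1\leq i,j\leq\Big\lfloor\frac{\delta}{2\epsilon}\Big\rfloor,
\]
are disjoint and lie in $Q_t$. Therefore
\[
w^{t,\epsilon}=\sum_{i,j}w_{\xi_{ij}(t),\epsilon}
\]
satisfies (i) and (ii), since on the positive set of one summand all the others vanish. By \eqref{mass},
\[
\int fw^{t,\epsilon}\,d\mathbf{x}=\epsilon^{-\beta}J_\epsilon(t),\qquad\text{where}\quad
J_\epsilon(t)=\frac14\sum_{i,j}(2\epsilon)^2\,m(\xi_{ij}(t),\epsilon).
\]

The squares of side $2\epsilon$ centered at the points $\xi_{ij}(t)$ tile $Q_t$ up to a set of area $O(\epsilon)$, and $m(\cdot,\epsilon)\to M$ uniformly on $N$. So the Riemann sums $J_\epsilon(t)$ converge to $J(t)$ as $\epsilon\to0$. In particular, there is an $\epsilon_1>0$ such that
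\[
J_\epsilon(0)<\kappa<J_\epsilon(\delta)\qquad\text{for all }0<\epsilon<\epsilon_1 .
\]

Given $P>\kappa\epsilon_1^{-\beta}$, take $\epsilon=(\kappa/P)^{1/\beta}<\epsilon_1$. The function $J_\epsilon$ is continuous in $t$, so $J_\epsilon(t)=\kappa$ for some $t\in(0,\delta)$. Then $w=w^{t,\epsilon}$ satisfies $\int fw\,d\mathbf{x}=\kappa\epsilon^{-\beta}=P$, which is (iii).
\end{proof}

\begin{remark}
For $1<q<2$ one ring is enough. In that range $\beta>2$, so the continuous function $\epsilon^{2-\beta}m(\xi_0,\epsilon)$ tends to infinity as $\epsilon\to0$ and takes every large value.
\end{remark}

\section{Existence for High Adiabatic Index}\label{sec: high}

As in \cite{Wu}, we use sub and supersolutions. There they come from an existence theorem for radial solutions and from a Leray-Schauder argument, but both can be written down directly. Squaring a function that vanishes on the boundary is a standard way to obtain a subsolution for problems of this kind; compare \cite{HS}.

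\begin{proof}[Proof of Theorem \ref{thm: high}]
With $g$ and $h$ as in \eqref{planar}, the equation in $\mathbb{R}^3$ is
\[
\Delta w+\alpha\nabla s\cdot\nabla w+gw^q=h.
\]
We have $h\leq H$ for some constant $H>0$. Also $g\geq g(\mathbf{0})>0$, because $s\leq s(\mathbf{0})$. On $S_R$ let
\[
\underline w=\tfrac14HR^2(1-\tau)^2,\qquad \tau=|\mathbf{x}|^2/R^2 .
\]
Then $\nabla s\cdot\nabla\underline w\geq0$ and $\Delta\underline w=H(5\tau-3)$. Where $\tau\geq\frac45$, we have $\Delta\underline w\geq H$. Where $\tau\leq\frac45$, we have $\Delta\underline w\geq-3H$ and $g\underline w^q\geq g(\mathbf{0})(HR^2/100)^q\geq4H$ once $R$ is large. Thus $\underline w$ is a subsolution.

Let $\zeta$ solve $-\nabla\cdot(e^{\alpha s}\nabla\zeta)=1$ in $S_R$ with $\zeta=1$ on $\partial S_R$, so that $\zeta\geq1$. Since $q<1$, a large constant $C$ satisfies $C\geq Ke^{-\alpha s}(C\zeta)^q-f$ and $C\zeta\geq\underline w$ on $S_R$. Thus $C\zeta$ is a supersolution lying above $\underline w$.

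Starting from $w_0=\underline w$, solve successively
\[
-\nabla\cdot(e^{\alpha s}\nabla w_{n+1})=Ke^{-\alpha s}w_n^q-f\ \text{ in }S_R,\qquad w_{n+1}=0\ \text{ on }\partial S_R .
\]
The iterates are axisymmetric by uniqueness, and $\underline w\leq w_n\leq w_{n+1}\leq C\zeta$ by the maximum principle. They are therefore bounded in $H^2(S_R)$ and converge uniformly to a solution $w\geq\underline w$ with zero boundary value. This solution is positive in $S_R$, and hence smooth there.
\end{proof}

\begin{remark}\label{rem: bound}
Some restriction on the growth of $f$ is needed. Let $s=0$ and $f=B(1+|\mathbf{x}|^2)^k$, with $k=q/(1-q)$ and $B>0$. Suppose $w$ is a positive solution on $S_R$ with zero boundary value and maximum $\mu$. The maximum principle gives $\mu\leq K\mu^qR^2/6$, so $\mu^q\leq(KR^2/6)^k$. Since $\int_{S_R}\Delta w\,d\mathbf{x}\leq0$, the mean of $f$ over $S_R$ is at most $K\mu^q\leq K(K/6)^kR^{2k}$. This mean is also at least $3BR^{2k}/(2k+3)$. For large $B$ there is thus no such solution, whatever the radius.
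\end{remark}

\section{Comparison with the Variational Formulation}\label{sec: comparison}

Nothing in this section is used in the proofs above. In \cite{Wu}, the solution for $1<q<3$ is sought as a minimizer of
\[
E(w)=\int\Big(\frac{e^{\alpha s}}2|\nabla w|^2-\frac{K}{q+1}e^{-\alpha s}w^{q+1}\Big)\,d\mathbf{x}
\]
among non-negative axisymmetric functions with $\int fw\,d\mathbf{x}=P$. One might hope to shorten that argument by minimizing on a ball and extending by zero. This cannot give the whole theorem.

\begin{prop}
Let $f(\mathbf{0})>0$ and $q\geq\frac53$. For large $P$, the energy $E$ is unbounded below on the constraint set, both in $H^1_0(S_R)$ and in $H^1(\mathbb{R}^3)$.
\end{prop}

\begin{proof}
Take a radial $\eta\in C_0^\infty(S_1)$ with $\eta\geq0$ and $\int\eta=1$. Let $w_\epsilon=c_\epsilon P\epsilon^{-3}\eta(\mathbf{x}/\epsilon)$, with $c_\epsilon$ determined by the constraint, so that $c_\epsilon\to1/f(\mathbf{0})$. For small $\epsilon$,
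\[
E(w_\epsilon)\leq C_1P^2\epsilon^{-5}-C_2P^{q+1}\epsilon^{-3q},
\]
where $C_1,C_2>0$ do not depend on $P$ or $\epsilon$. As $\epsilon\to0$, the right side tends to $-\infty$ if $q>\frac53$, and also if $q=\frac53$ and $P$ is large.
\end{proof}

The discrepancy with \cite[Lemma 3]{Wu} lies in the Gagliardo-Nirenberg exponent called $a(q+1)$ there. It equals $6q/5$, and is less than $2$ only for $q<\frac53$. Theorem \ref{thm: low} shows that Theorems 2.2 and 2.3 of \cite{Wu} are nevertheless true as stated.

We do not claim that our solutions are minimizers. Like those two theorems, Theorem \ref{thm: low} imposes the equation on $\{w>0\}$. It does not require this set to be connected, or $\nabla w$ to vanish on its boundary. In the whole space the latter condition has the weak form
\begin{equation}\label{free}
\nabla\cdot(e^{\alpha s}\nabla w)+Ke^{-\alpha s}w^q=\lambda f\chi_{\{w>0\}}\qquad\text{in }\mathcal D'(\mathbb{R}^3),
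\end{equation}
and it cannot be added to the conclusion of \cite[Theorem 2.3]{Wu}.

\begin{prop}
Let $1<q<3$, $s=0$, $f=2+\tanh z$ and $\lambda>0$. The only non-negative $w\in H^1(\mathbb{R}^3)\cap L^1(\mathbb{R}^3)$ satisfying \eqref{free} is $w=0$.
\end{prop}

\begin{proof}
By the Sobolev inequality, $w^q\in L^1\cap L^2$. Testing \eqref{free} with dilates of a cutoff function shows that $\{w>0\}$ has finite measure. Hence $\Delta w\in L^2$ and $w\in H^2(\mathbb{R}^3)$. Multiply \eqref{free} by $w_z$ and integrate. Both terms on the left give zero, and $w_z=0$ almost everywhere on $\{w=0\}$. Therefore
\[
0=\int fw_z\,d\mathbf{x}=-\int f_zw\,d\mathbf{x}.
\]
Since $f_z>0$, this forces $w=0$.
\end{proof}

\end{document}
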